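\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\GEN}[1]{\langle #1\rangle}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Central units and Bass units without subnormality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The group generated by the Bass units of an integral group ring $\Z G$ is known to contain a subgroup of finite index in the central units for several classes of finite solvable groups in which the cyclic subgroups of order not dividing $4$ or $6$ are subnormal. We extend this to large classes of groups where subnormality fails. They include the alternating and symmetric groups of degree at least $10$, the wreath products of an arbitrary finite group by these, the simple groups of Lie type of rank at least $4$ (at least $10$ in characteristics $2$ and $3$), and some metabelian Frobenius groups. For all these groups we prove more: the Bass units alone generate a subgroup of finite index in the full unit group $\U(\Z G)$. The proof rests on the fact that certain products of Bass units are unipotent.
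\end{abstract}

\maketitle

\section{Introduction}

For a finite group $G$, write $\U(\Z G)$ for the unit group of its integral group ring, $\ZZ(\U(\Z G))$ for the group of central units, and $B(G)$ for the subgroup generated by the Bass units. We study when $B(G)$ contains a subgroup of finite index in $\ZZ(\U(\Z G))$.

This holds for abelian groups by the Bass-Milnor Theorem \cite{Bas66}, and for nilpotent groups by a theorem of Jespers, Parmenter and Sehgal \cite{JPS}. Jespers, Olteanu, del R\'io and Van Gelder \cite[Theorem 3.2]{JORV} proved it for abelian-by-supersolvable groups satisfying the condition
\begin{equation}\tag{S}
\text{all cyclic subgroups whose order divides neither $4$ nor $6$ are subnormal.}
\end{equation}
Bakshi and Kaur \cite{BK19,BK22} extended this to subgroup closed monomial groups satisfying (S). These results obtain central units by multiplying conjugates of a Bass unit along a subnormal series, and whether anything can replace this construction is left open in \cite[Remark 3.3]{JORV}. Concerning the full unit group, Ritter and Sehgal \cite{RS} and Jespers and Leal \cite{JL} showed that, for many groups, the Bass units together with the bicyclic units generate a subgroup of finite index. There the bicyclic units supply the unipotent elements. Bass units are semisimple, and high powers of non-commuting Bass units often generate free groups \cite{GP}.

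In this paper we show that the Bass units can supply the unipotent elements themselves. Suppose that $G$ has a subgroup $H$ which is $A_{10}$, or a non-trivial quotient of $\SL_4(p)$ with $p\ge5$ prime. Suppose also that $G$ is generated by the centralizers of the elements of order $5$, respectively the transvections, of $H$. Let $N$ be the normal closure of $H$. Our main result (Theorem \ref{main}) says that $B(G)$ contains a subgroup of finite index in $\ZZ(\U(\Z G))$ as soon as the quotient $G/N$ satisfies (S), and that $B(G)$ has finite index in $\U(\Z G)$ if $G/N$ is abelian. The degenerate case $H=1$ is allowed and contains the results on central units quoted above.

It follows that $B(G)$ has finite index in $\U(\Z G)$ for $G=A_n$ and $G=S_n$ with $n\ge 10$, and more generally for $K\wr A_n$ and $K\wr S_n$ with $K$ any finite group. The same holds for every finite simple group of Lie type of rank at least $4$ in characteristic $p\ge5$, or of rank at least $10$ in any characteristic. Among the alternating groups, the problem on central units remains open only for $A_5$ and $A_6$. We also obtain metabelian examples, so (S) is not necessary even for abelian-by-supersolvable groups.

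The idea is that a matrix coefficient of a Bass unit $w$ may vanish while the corresponding coefficient of $w^{-1}$ does not. A suitable commutator is then unipotent. We find such coincidences for units based on elements of order $5$, $7$ and $24$, and we spread the resulting unipotent units through $\Q G$ by means of centralizers. The passage from unipotent units to subgroups of finite index follows the method of \cite{RS,JL}.

Finally, we show that the shape of the basis in \cite[Theorem 4.2]{JORV} cannot be kept in this generality. The blocks of $G$ can prevent a fixed product of conjugates of $u_{k,m}(g)$ from being central for all $m$, even when $B(G)$ has finite index in $\U(\Z G)$.

\section{Preliminaries}

Let $g\in G$ have order $n$, and let $k,m$ be positive integers with $k^m\equiv1 \bmod n$. The corresponding Bass unit is
$$u_{k,m}(g)=(1+g+\dots+g^{k-1})^m+\frac{1-k^m}{n}(1+g+\dots+g^{n-1}).$$
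The group $B(G)$ is stable under the automorphisms of $G$ and under the classical involution $*$ of $\Q G$, given by $g^*=g^{-1}$. It contains $B(H)$ for $H\le G$, and maps into $B(G/N)$ for $N\unlhd G$. It contains the squares of the elements of $G$, because $u_{n-1,2}(g)=g^{-2}$ for $n>1$. We put $\wh H=\frac1{|H|}\sum_{h\in H}h$ and $\wh g=\wh{\GEN g}$. The componentwise reduced norm of $\Q G$ is denoted by $\nr$. We use freely that the unit groups of any two orders in a semisimple $\Q$-algebra are commensurable.

\begin{theorem}[Bass, Milnor \cite{Bas66}]\label{BM}
Let $G$ be a finite group.
\begin{enumerate}
\item If $A\le G$ is abelian, then $B(A)$ has finite index in $\U(\Z A)$. Hence every unit of the maximal order of $\Q A$ has a positive power in $B(G)$.
\item The image of $B(G)$ has finite index in $K_1(\Z G)$. Hence $\nr(B(G))$ has finite index in the finitely generated abelian group $\nr(\U(\Z G))$.
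\end{enumerate}
\end{theorem}

\begin{theorem}[Bass, Vaser\v{s}te\u{\i}n \cite{Bas64,Vas}]\label{BV}
Let $\OO$ be an order in a finite dimensional rational division algebra $D$, and let $d\ge3$ and $n\ge1$. The elementary matrices $1+xE_{ij}$, with $x\in n\OO$ and $i\neq j$, generate a subgroup of finite index in the group $\SL_d(\OO)$ of matrices of reduced norm one.
\end{theorem}

We call a subgroup of $\GL_d(D)$ \emph{large} if it contains a subgroup of finite index in $\SL_d(\OO)$. For a group $\Gamma$ of units of a $\Q$-algebra, put
$$\NN(\Gamma)=\{x : x^2=0 \text{ and } 1+nx\in\Gamma \text{ for some integer } n\ge1\}.$$
We write $[s,t]=sts^{-1}t^{-1}$. If $s=1+\alpha$ and $t=1+\beta$ are units and $\beta\alpha=0$, then $st-ts=\alpha\beta$ and $\beta s^{-1}=\beta$, so
\begin{equation}\label{comm}
[s,t]=1+\alpha\beta t^{-1}.
\end{equation}
In particular, for idempotent matrices $P,Q$ with $QP=0$ and non-zero scalars $\lambda,\mu$,
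\begin{equation}\label{trans}
[1+(\lambda-1)P,\,1+(\mu-1)Q]=1+(\lambda-1)(1-\mu^{-1})PQ.
\end{equation}

\begin{lemma}\label{basic}
Let $\Gamma$ be a group of units of a $\Q$-algebra $R$.
\begin{enumerate}
\item If $X$ is a subspace of $R$ with $X^2=0$, then $X\cap\NN(\Gamma)$ is a $\Q$-subspace.
\item If $x,y\in\NN(\Gamma)$ and $yx=0$, then $xy\in\NN(\Gamma)$.
\item Let $R=M_d(D)$ with $d\geq 3$, and write $1=\sum f_i$ as a sum of at least two non-zero orthogonal idempotents. If $f_iRf_j\subseteq\NN(\Gamma)$ for all $i\ne j$, then $\Gamma$ is large. Conversely, if $\Gamma$ is large, then $\NN(\Gamma)$ contains all elements of square zero.
\item If $\Gamma_1,\Gamma_2\le\GL_d(D)$ are large and $d\ge3$, then $[\Gamma_1,\Gamma_2]$ is large.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear and (2) follows from \eqref{comm}. For (3), choose matrix units adapted to the $f_i$. If $r,s$ lie in different blocks, then $DE_{rs}\subseteq\NN(\Gamma)$ by hypothesis. If $r\ne s$ lie in the same block, this follows from (2), using an index in another block. Since $\OO$ is finitely generated over $\Z$, Theorem \ref{BV} applies. The converse holds because a unipotent matrix has a power in $\SL_d(\OO)$. Part (4) follows from (3) and \eqref{comm}, as $xE_{rs}=xE_{rt}\cdot E_{ts}$ for a third index $t$.
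\end{proof}

Subalgebras of $\Q G$ are not required to contain $1$. The involution $*$ is positive. Hence a $*$-stable subalgebra $S$ is semisimple, its identity $1_S$ and its simple components are $*$-stable, and each self-adjoint idempotent of $S$ is a sum of orthogonal primitive self-adjoint idempotents. The \emph{multiplier algebra}
$$M(S)=\{r\in\Q G: rS+Sr\subseteq S\}$$
contains $1$ and commutes with the central idempotents of $S$. An idempotent $e\in M(S)$ has \emph{rank at least $r$ in $S$} if its image in every simple component $M_d(D)$ of $S$ has rank at least $r$ over $D$. A subalgebra $T$ of $S$ is \emph{full} in $S$ if $STS=S$. If $T$ is $*$-stable and full, then some simple component of $T$ embeds in any given simple component of $S$. Therefore an idempotent of $M(T)\cap M(S)$ of rank at least $r$ in $T$ has rank at least $r$ in $S$.

\section{Saturated subalgebras and centralizers}

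In this section $B=B(G)$ and $\NN=\NN(B)$. The set $\NN$ is stable under $*$ and under conjugation by $G$ and by $B$. We say that a $*$-stable subalgebra $S$ of $\Q G$ is \emph{saturated} if its simple components are of the form $M_d(D)$ with $d\ge3$, and all its elements of square zero belong to $\NN$. By Lemma \ref{basic}, this can be checked one simple component $R$ at a time, and the second condition means that $\{a\in\U(R):1-1_R+a\in B\}$ is large.

\begin{lemma}\label{eliminate}
Let $R\cong M_d(D)$, with $d\ge3$, be a simple component of $\Q G$. Let $\Delta\le B$ consist of units of reduced norm one and have large image in $R$. If every other simple component in which $\Delta$ has non-trivial image is saturated, then $R$ is saturated.
\end{lemma}

\begin{proof}
Let $x\in R$ with $x^2=0$. Some $\delta\in\Delta$ has image $1_R+nx$ in $R$, with $n\ge1$. For some $k\ge 1$ we have $1-1_{R'}+\delta^k1_{R'}\in B$ for all simple components $R'\ne R$. Dividing $\delta^k$ by these units gives $1+knx\in B$.
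\end{proof}

\begin{lemma}\label{closure}
Let $J$ be saturated. Among the saturated subalgebras containing $J$ as a full subalgebra there is a largest one, $\overline J$. Let $e_1,e_2,e_3\in J$ be orthogonal self-adjoint idempotents of rank one in every simple component of $J$, and let $e_0=1-e_1-e_2-e_3$. Then
$$e_i\overline Je_j=e_i\Q Ge_j\cap\NN\qquad(0\le i\ne j\le3).$$
\end{lemma}

\begin{proof}
For $i\neq j$ put $I_{ij}=e_i\Q Ge_j\cap\NN$. By Lemma \ref{basic} these are subspaces, and $I_{ij}I_{jk}\subseteq I_{ik}$ for distinct $i,j,k$. Choose matrix units $e_{ij}\in e_iJe_j$ ($1\le i,j\le3$) with $e_{ii}=e_i$. Then $e_{ij}\in I_{ij}$ for $i\ne j$. We claim that
$$I_{ij}I_{ji}I_{ik}\subseteq I_{ik}\qquad(j\ne i,\ k\ne i).$$
This is immediate if $k\ne j$. If $k=j$, choose $l\in\{1,2,3\}\setminus\{i,j\}$. An element $x\in I_{ij}$ equals $(xe_{jl})e_{lj}$ if $j\ne0$, and $e_{il}(e_{li}x)$ if $i\ne0$. Thus $I_{ij}=I_{il}I_{lj}$, and the claim follows from the case $k=l$. Since $I_{ij}^*=I_{ji}$, we also get $I_{ki}I_{ij}I_{ji}\subseteq I_{ki}$. Consequently
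$$S=\sum_{i\ne j}I_{ij}+\sum_{i\ne j}I_{ij}I_{ji}$$
is a $*$-stable subalgebra with $e_iSe_j=I_{ij}$ for $i\ne j$.

Let $T$ be a saturated subalgebra in which $J$ is full. Then $T=Te_lT$ for $l=1,2,3$, so $T$ is generated by the spaces $e_iTe_j\subseteq I_{ij}$ with $i\ne j$. Hence $T\subseteq S$, and in particular $J\subseteq S$. As $I_{ij}=e_iI_{ij}e_j$ and one of $e_i,e_j$ lies in $J$, the algebra $J$ is full in $S$. So $e_1,e_2,e_3$ are non-zero in every simple component of $S$, and $S$ is saturated by Lemma \ref{basic}(3). Thus $\overline J=S$ has the required properties.
\end{proof}

Fullness is transitive, so $S=\overline J$ satisfies $\overline S=S$. Moreover, $\overline T=S$ for every saturated full subalgebra $T$ of $S$. Indeed, $S\subseteq\overline T$, and $S$ is full in $\overline T$ because $T$ is.

\begin{lemma}\label{multiplier}
Let $J$ be saturated, $S=\overline J$ and $M=M(S)$.
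\begin{enumerate}
\item Let $f\in M$ be a self-adjoint idempotent of rank at least $1$ in $S$. If $t\in B$ and $tf=ft=f$, then $t\in M$.
\item If $T$ is a saturated full subalgebra of $S$, then $G\cap M(T)\subseteq M$.
\item Let $e\in M$ be a self-adjoint idempotent of rank at least $3$ in $S$. If $g\in G$ commutes with $e$ and $eg\in M$, then $g\in M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply Lemma \ref{closure} to $S$, choosing $e_1\in fSf$, and keep the notation of its proof. The space $X=(1-e_1)\Q Ge_1\cap\NN$ contains $(1-e_1)Se_1$. Conversely, let $x\in X$. Then $xe_{32}=0$, so $e_{32}x\in I_{31}$ by Lemma \ref{basic}(2), and $e_2x=e_{23}e_{32}x\in I_{21}$. Similarly $e_3x\in I_{31}$, and then $e_0x=x-e_2x-e_3x\in I_{01}$. Thus $X=(1-e_1)Se_1$. Since $te_1=e_1t=e_1$, we have $tx=txt^{-1}\in X$ for $x\in X$, and $tx=x$ for $x\in e_1Se_1$. Hence $tS=tSe_1S\subseteq S$. The same argument applied to $t^*$ gives $St\subseteq S$.

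(2) An element $g\in G\cap M(T)$ has finite order, so it normalizes $T$. Hence it normalizes $\overline T=S$. Therefore $Sg=gS=gSTS=S(gT)S\subseteq S$.

(3) The algebra $T=eSe$ is saturated and full in $S$. We have $gT=e(eg)Se\subseteq T$, and likewise $Tg\subseteq T$. Now use (2).
\end{proof}

The next proposition takes the place of subnormal series.

\begin{proposition}\label{propagate}
Let $H\le G$ and let $J$ be a saturated ideal of $\Q H$. Let $\CC\subseteq H$ be a set of elements of prime order at least $5$ such that, for every $c\in\CC$,
\begin{equation}\label{rank}
\text{$\wh c$ has rank at least $1$ and $1-\wh c$ has rank at least $3$ in $J$.}
\end{equation}
If $G$ is generated by $H$ and the centralizers $C_G(c)$, with $c\in\CC$, then the ideal of $\Q G$ generated by $J$ is saturated.
\end{proposition}

\begin{proof}
Let $S=\overline J$ and $M=M(S)$. By Lemma \ref{multiplier}(2), $H\subseteq M$. Let $c\in\CC$, $h\in C_G(c)$ and $e=1-\wh c$. We show that $M$ contains each simple component $L$ of $e\Q\GEN{c,h}$.

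The field $L$ is cyclotomic and contains the root of unity $c1_L$, of prime order at least $5$. So its ring of integers has an infinite unit group. For each unit $\eta$ of this ring, Theorem \ref{BM}(1) gives $n\ge1$ with $1-1_L+\eta^n\in B$. By Lemma \ref{multiplier}(1) with $f=\wh c$, we get $\eta^n-1_L\in M$. Thus $M\cap L$ is a non-zero subalgebra, hence a subfield, of $L$. It contains a power of every unit, and it is totally complex because it contains $c1_L$. By the Dirichlet Unit Theorem it has the same degree as $L$, so $L\subseteq M$.

Hence $eh\in M$, and $h\in M$ by Lemma \ref{multiplier}(3). It follows that $G\subseteq M$. So $S$ is an ideal of $\Q G$, and $S=SJS$ is generated by $J$.
\end{proof}

\section{Unipotent products of Bass units}

To apply Proposition \ref{propagate} we need some saturated ideals to start from. They come from three units $w=w^*\in B(\GEN g)$. Write $s_i=g^i+g^{-i}$. Direct multiplication gives
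\begin{align}
|g|=5:\quad & w=g^{-2}u_{2,4}(g)=3+s_1-2s_2, && w^{-1}=3-2s_1+s_2;\label{w5}\\
|g|=7:\quad & w=g^{2}u_{2,3}(g)=-1-s_1+2s_3, && w^{-1}=-3+3s_1-2s_2+s_3.\label{w7}
\end{align}
For $|g|=24$ we take
\begin{equation}\label{w24}
w=g^{-6}u_{7,2}(g)=\sum_{i=-11}^{12}\max(5-|i|,-2)\,g^i .
\end{equation}
Its inverse is obtained by substituting $g^7$ for $g$. Indeed, $w$ has augmentation $1$, its value at a $24$-th root of unity $\xi\ne1$ is $\xi^{-6}(1-\xi^7)^2/(1-\xi)^2$, and $\xi^{49}=\xi$.

Write $w_i$ for the coefficient of $g^i$ in $w$. Put $j=2$ if $|g|=7$, and $j=5$ if $|g|=24$. In both cases
\begin{equation}\label{zero}
w_j=0,\qquad w_{j-1}\ne0,\qquad (w^{-1})_{-j}=-2,
\end{equation}
where for $|g|=24$ we use that $7\cdot(-11)\equiv-5 \bmod 24$.

\begin{proposition}\label{monomial}
Let $H=V\rtimes\GEN g$, where $V$ is an elementary abelian $p$-group, $p\ge5$, and $n=|g|\in\{7,24\}$. Let $U$ be a subgroup of index $p$ in $V$ with $n$ distinct conjugates $U_i=g^iUg^{-i}$. Then the ideal of $\Q H$ generated by $\wh U-\wh V$ is isomorphic to $M_n(\Q(\zeta_p))$ and is saturated.
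\end{proposition}

\begin{proof}
Let $e=\wh U-\wh V$ and $\NN=\NN(B(H))$. The conjugates of $e$ are orthogonal. So the elements $E_{il}=g^ieg^{-l}$, with indices modulo $n$, are matrix units which identify the ideal with $M_n(F)$, where $F=e\Q V\cong\Q(\zeta_p)$. The image of $w$ has $(i,l)$ entry $w_{i-l}$. The image of $v\in V$ is diagonal, and its $i$-th entry is $1$ exactly when $v\in U_i$.

By Theorem \ref{BM}(1), there is $\lambda\in F\setminus\{0,1\}$ such that $B(H)$ contains all the units $t_i=1+(\lambda-1)E_{ii}$. Put $P=E_{00}$ and $Q=w^{-1}E_{jj}w$. By \eqref{zero}, $QP=0$ and $PQ=-2E_{0j}w$. Applying \eqref{trans} to $t_0$ and $w^{-1}t_jw$, we find that $\NN$ contains a non-zero $F$-multiple $x$ of $E_{0j}w$. It lies in the space $\sum_{l\ne0}FE_{0l}$, which has square zero. Hence $\NN$ contains $t_1^{-1}xt_1-x=(\lambda-1)xE_{11}$, and this is non-zero because $w_{j-1}\ne0$.

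Thus $\NN\cap FE_{01}$ is a non-zero $\Q$-subspace. Conjugation by an element of $U_0\setminus U_1$ acts on it as multiplication by a primitive $p$-th root of unity. So $FE_{01}\subseteq\NN$. Conjugating by $g$ gives $FE_{i,i+1}\subseteq\NN$ for all $i$. The result follows from parts (2) and (3) of Lemma \ref{basic}.
\end{proof}

\begin{proposition}\label{icosa}
Let $H=\GEN c\times A$, with $|c|=5$ and $A\cong A_5$. Then $(1-\wh c)(1-\wh A)\Q H$ is saturated.
\end{proposition}

\begin{proof}
Let $\zeta=e^{2\pi i/5}$, $\phi=(1+\sqrt5)/2$, $F=\Q(\zeta)$ and $K=\Q(\phi)$. Sending $c$ to $\zeta$ identifies $(1-\wh c)\Q H$ with
$$FA=F\oplus R_3\oplus R_3'\oplus R_4\oplus R_5,\qquad R_3'\cong M_3(F),\quad R_d\cong M_d(F).$$
If $A_0\le A$ is abelian and $f\in FA_0$ is an idempotent, then by Theorem \ref{BM}(1) the group $B=B(H)$ contains a unit
\begin{equation}\label{torus}
t(f)=1+(\lambda-1)f,\qquad\text{with $\lambda$ a positive power of $\phi$.}
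\end{equation}

\emph{Step 1: the image $\Gamma$ of $B$ in each of the four matrix components is large.} An automorphism of $A$ interchanges $R_3$ and $R_3'$, so it is enough to consider $R_3$, $R_4$ and $R_5$. Realize the representation by orthogonal transformations of a Euclidean space $W$ over $K$. Then $*$ becomes the Hermitian adjoint on $W\otimes_KF$, and $\Gamma^*=\Gamma$. Call a vector $a\in W\otimes_K F$ \emph{distinguished} if it affords a character of an abelian subgroup of $A$ which occurs with multiplicity one. By \eqref{torus}, $\Gamma$ then contains $t_a=1+(\lambda_a-1)P_a$, where $P_a$ is the orthogonal projection onto $Fa$ and $\Q(\lambda_a)=K$.

We claim that there are $g\in A$ of order $5$ and distinguished vectors $a,b\in W$ such that, with $w$ as in \eqref{w5},
\begin{itemize}
\item[(i)] $a\cdot wb=0$ and $a\cdot w^{-1}b\ne0$;
\item[(ii)] $a^\perp$ is spanned by distinguished vectors $y\in W$ with $y\cdot wb\ne0$.
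\end{itemize}

For $R_3$, let $A$ be the rotation group of the icosahedron whose vertices are the cyclic permutations of $(0,\pm1,\pm\phi)$. It contains the even sign changes and the cyclic permutations of the coordinates. Hence the coordinate vectors and $b=(1,1,1)$ are distinguished. Let $g$ be the rotation by $2\pi/5$ about $\nu=(0,1,\phi)$. Then $w$ fixes $\nu$ and acts on $\nu^\perp$ as $3+\phi^{-1}+2\phi=\phi^4$. The projection of $b$ onto $K\nu$ is $\frac{\phi^2}{\phi^2+1}\nu$, so
$$wb=\phi^4b-\phi^3\nu=(\phi^4,\phi^2,0),\qquad w^{-1}b=\phi^{-4}b+\phi^{-1}\nu .$$
Take $a=(0,0,1)$, and take the other two coordinate vectors in (ii).

For $R_4$, let $A$ permute the coordinates $0,\dots,4$, let $g$ be $i\mapsto i+1$, and let $W$ consist of the vectors with sum zero. Take $a=(0,1,-1,1,-1)$ and $b=(1,-1,1,-1,0)$. Then
$$wb=(2,1,-1,-2,0),\qquad w^{-1}b=(5,-8,8,-5,0),$$
which gives (i). The vectors $(0,1,1,-1,-1)$, $(0,1,-1,-1,1)$ and $(4,-1,-1,-1,-1)$ span $a^\perp$, and their products with $wb$ are $2$, $4$ and $10$. These three vectors, $a$ and $b$ are eigenvectors of Klein four-subgroups. They are distinguished because $W$ is the regular representation of each such subgroup.

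For $R_5$, let $A=\PSL_2(5)$ permute the coordinate vectors $\delta_\infty,\delta_0,\dots,\delta_4$, let $g$ be $i\mapsto i+1$, and let $W$ again consist of the vectors with sum zero. The four-group $\{i\mapsto\pm i^{\pm1}\}$ acts on $\delta_\infty-\delta_0$, $\delta_1-\delta_4$ and $\delta_2-\delta_3$ by its three non-trivial characters, and trivially on their orthogonal complement. By double transitivity, all the vectors $\delta_i-\delta_l$ are distinguished. So is $b=(1;1,-1,1,-1,-1)$, which spans the fixed space of an element of order $3$ with orbits $\{\infty,0,2\}$ and $\{1,3,4\}$. We have
$$wb=(1;1,3,1,-3,-3),\qquad w^{-1}b=(1;7,-9,7,-3,-3).$$
So (i) holds for $a=\delta_\infty-\delta_0$. The vectors $\delta_1-\delta_2$, $\delta_1-\delta_3$, $\delta_1-\delta_4$ and $b$ span $a^\perp$, and their products with $wb$ are $2,6,6,6$. This proves the claim.

Write $ay^T$ for the map $v\mapsto(y\cdot v)a$, and consider the $\Q$-subspace
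$$Y=\{y\in W\cap a^\perp: ay^T\in\NN(\Gamma)\}.$$
Conjugation by $t_a$ shows that $\lambda_aY=Y$, so $Y$ is a $K$-subspace. By (i), we can apply \eqref{trans} to $P=P_a$ and $Q=w^{-1}P_bw$, and we get $wb\in Y$. If $y$ is as in (ii), conjugation by $t_y$ shows that $P_yY\subseteq Y$, whence $y\in Y$. Therefore $Y=W\cap a^\perp$. Taking adjoints and using Lemma \ref{basic}(3), we conclude that $\NN(\Gamma)$ contains every element of square zero of $\operatorname{End}_K(W)=M_d(K)$.

We now pass from $K$ to $F$. An eigenvector $z$ of $g$ with eigenvalue $\zeta$ is distinguished. Put $E=P_z+P_{\bar z}\in M_d(K)$, an idempotent of rank $2$, and
$$X_0=(1-E)M_d(K)E\ \subseteq\ X=(1-E)M_d(F)E\cap\NN(\Gamma).$$
For $x\in X_0$ and $x'=(\lambda_z-1)^{-1}x$, we have $xP_z=t_z^{-1}x't_z-x'\in X$. So $x(P_z-P_{\bar z})=2xP_z-x\in X$. Now $P_z-P_{\bar z}$ is $\zeta-\zeta^{-1}$ times a unit of $EM_d(K)E$. Hence $X$ contains $X_0+(\zeta-\zeta^{-1})X_0=(1-E)M_d(F)E$. Taking adjoints and using Lemma \ref{basic}(3) once more, we see that $\Gamma$ is large.

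\emph{Step 2: separating the components.} Let $N(f)$ be the normal closure of $t(f)$ in $B$. It has trivial image in $\wh c\,\Q H$ and in each component where $f$ vanishes. In a matrix component $R$ where $f\ne0,1$, its image is large. This follows from Step 1 and Lemma \ref{basic}(3), since $[t(f),1+x]=1+(\lambda^{\pm1}-1)x$ for $x$ in $fR(1-f)$ or in $(1-f)Rf$.

Let $V\le A$ be a four-group. Let $f_i\in F\GEN g$ be the primitive idempotent on which $g$ acts as $\zeta^i$, with $g$ chosen as for $R_3$. The ranks in $R_3,R_3',R_4,R_5$ of these idempotents of $FA$ are
$$\wh V:(0,0,1,2),\qquad f_0:(1,1,0,1),\qquad f_1:(1,0,1,1),\qquad f_2:(0,1,1,1).$$
Apply Lemma \ref{basic}(4) and Lemma \ref{eliminate} successively to the groups
$$[N(\wh V),N(f_0)],\quad [N(\wh V),N(\wh V)],\quad [N(f_1),N(f_1)],\quad [N(f_2),N(f_2)].$$
This shows in turn that $R_5$, $R_4$, $R_3$ and $R_3'$ are saturated.
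\end{proof}

\section{The groups $A_{10}$ and $\SL_4(p)$}

We now obtain groups whose whole augmentation ideal is saturated.

\begin{proposition}\label{A10}
Let $H=A_{10}$. The ideal $(1-\wh H)\Q H$ is saturated, and it satisfies \eqref{rank} for every $c\in H$ of order $5$.
\end{proposition}

\begin{proof}
For a $5$-cycle $c$, let $A(c)$ be the alternating group on its five fixed points, and let $J_c$ be the saturated ideal of $\Q[\GEN c\times A(c)]$ given by Proposition \ref{icosa}. Put $c_0=(6\,7\,8\,9\,10)$, $S=\overline{J_{c_0}}$ and $M=M(S)$. By Lemma \ref{multiplier}(2), $A(c_0)\subseteq M$.

Let $V$ be the four-subgroup of $H$ supported on $\{1,2,3,4\}$, let $1\ne v\in V$, and let $c$ be a $5$-cycle supported in $\{5,\dots,10\}$. In the four components of $J_c$, and in those of $J_{c_0}$, the idempotent $\wh v$ has ranks $1,1,2,3$. Thus $(1-\wh v)J_c(1-\wh v)$ is a sum of two-by-two matrix algebras, and so it is generated by its elements $x$ of square zero. For such an $x$, some $1+nx$ with $n\ge 1$ lies in $B(H)$. By Lemma \ref{multiplier}(1) with $f=\wh v$, we get $x\in M$. In particular $(1-v)(1-c)\in M$. Averaging over $V$ gives $(1-\wh V)c\in M$. Since $1-\wh V$ has rank $3$ in each component of $J_{c_0}$, Lemma \ref{multiplier}(3) yields $c\in M$. These $5$-cycles and $A(c_0)$ generate $H$. Hence $S$ is the ideal of $\Q H$ generated by $J_{c_0}$.

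Consider an irreducible representation of $H$ that annihilates $S$. It annihilates $(1-a)(1-b)$ whenever $a\in A(c_0)$ and $b$ is an even permutation of $\{6,\dots,10\}$, since the conjugates of $c_0$ generate the group of such $b$. So it annihilates $(1-a)(1-b)$ for all pairs of disjoint $3$-cycles $a,b$. The same is true for an irreducible representation of $S_{10}$ lying over it, say with partition $\lambda$. For a character $\chi$ of $A_6$ we have
$$\chi\big((1-\wh a)(1-\wh b)\big)=\tfrac49\big(\chi(1)-2\chi(a)+\chi(ab)\big).$$
By the character table, the only irreducible characters for which this vanishes are the trivial one and the non-trivial constituent of the natural permutation character. By the branching rule, every partition of $6$ contained in $\lambda$ is therefore one of $(6)$, $(5,1)$, $(2,1^4)$, $(1^6)$. So $\lambda$ contains neither $(2,2)$ nor $(3,1,1)$, and $\lambda$ or its conjugate is $(10)$ or $(9,1)$.

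It remains to treat the component $M_9(\Q)$, which comes from the action $\pi$ of $S_{10}$ on the vectors of $\Q^{10}$ with sum zero. As $S_{10}$ normalizes $B(H)$, the set $\Gamma=\pi(B(H))\pi(S_{10})$ is a $*$-stable group containing $\pi(B(H))$ with finite index. Label seven of the points by $\Z/7$, let $q$ be another point, let $g$ be the $7$-cycle $i\mapsto i+1$, and let $w$ be as in \eqref{w7}. The group $\Gamma$ contains the reflections in $a=\delta_0-\delta_1$ and $b=\delta_0-\delta_q$. Moreover,
$$wb=-\delta_0-\delta_1+2\delta_3+2\delta_4-\delta_6-\delta_q,\qquad a\cdot wb=0,\qquad a\cdot w^{-1}b=-6.$$
By \eqref{trans}, the subspace $Y=\{y\in a^\perp:ay^T\in\NN(\Gamma)\}$ contains $wb$. It is invariant under the group $S_8$ fixing $0$ and $1$. Under this group, $a^\perp$ is the sum of a trivial module and the irreducible module of vectors vanishing at $0$ and $1$. The vector $wb$ lies in neither summand, so $Y=a^\perp$. By Lemma \ref{basic}(3), $\Gamma$ is large, and hence so is $\pi(B(H))$. Lemma \ref{eliminate}, applied to $[B(H),B(H)]$, shows that this last component is saturated.

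Finally, let $c\in H$ have order $5$. It lies in a subgroup isomorphic to $A_6$, acting either naturally or as $\PSL_2(9)$ on ten points. By the character table of $A_6$, it has a non-zero fixed vector in every irreducible representation. It also lies in a Frobenius subgroup of order $20$, and $1-\wh c$ is the identity of the component $M_4(\Q)$ of the rational group algebra of this subgroup. As $H$ is simple, $1-\wh c$ is non-zero in every non-trivial component of $\Q H$, so it has rank at least $4$ there.
\end{proof}

\begin{proposition}\label{SL4}
Let $H$ be a non-trivial quotient of $\SL_4(p)$, with $p\ge5$ prime. The ideal $(1-\wh H)\Q H$ is saturated, and it satisfies \eqref{rank} for the image $c$ of any transvection.
\end{proposition}

\begin{proof}
Both assertions pass to non-trivial quotients, so let $H=\SL_4(p)$. Let $H_0=\SL_3(p)$ be the upper left block, and let $V\cong\F_p^3$ be the group of matrices $\left(\begin{smallmatrix}I&*\\0&1\end{smallmatrix}\right)$. Identify $\F_p^3$ with $\F_{p^2}\oplus\F_p$. As $24$ divides $p^2-1$, there is $\omega\in\F_{p^2}$ of order $24$. The block diagonal matrix $g=\operatorname{diag}(\omega,1,\omega^{-p-1})\in H$ has order $24$ and acts on $V$ by $(v,z)\mapsto\omega^{p+1}(\omega v,z)$.

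Let $\xi$ be a non-zero $\F_p$-linear form on $\F_{p^2}$. The $24$ hyperplanes
$$U_i=\{(v,z):\xi(\omega^{-i}v)+z=0\}$$
are distinct and are permuted cyclically by $g$. So Proposition \ref{monomial} gives a saturated ideal $J$ of $\Q[V\rtimes\GEN g]$. For $c\in V$, the rank of $\wh c$ in $J$ is the number of $U_i$ containing $c$. Choose linearly independent $c_1,c_2\in U_0$ with $z\ne0$. Since $\omega^{12}=-1$, neither of them lies in both $U_i$ and $U_{i+12}$. Hence they satisfy \eqref{rank}.

Let $H_1=\GEN{V,g,C_H(c_1),C_H(c_2)}$. This group normalizes $V$, because it preserves the hyperplane of $\F_p^4$ fixed by $V$. It contains $H_0$, because $\SL_3(p)$ is generated by the stabilizers of two independent vectors. So it is transitive on the hyperplanes of $V$. By Proposition \ref{propagate}, $J_1=(1-\wh V)\Q H_1$ is saturated.

Let $c\in H_0$ be a transvection. Choose a hyperplane $U$ of $V$ moved by $c$, and put $e=\wh U-\wh V$. The elements $c^iec^{-l}$ span a copy of $M_p(\Q)$, in which $\wh c$ has rank $1$ and $1-\wh c$ has rank $p-1$. This subalgebra is full in $J_1$. It is also full in $(1-\wh H)\Q H$, since the normal closure of $V$ is $H$. Thus $c$ satisfies \eqref{rank} in both algebras.

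Every elementary transvection $1+E_{il}$ of $H$ commutes with a transvection of $H_0$. A second application of Proposition \ref{propagate} therefore shows that $(1-\wh H)\Q H$ is saturated. As all transvections of $H$ are conjugate, the proof is complete.
\end{proof}

\section{A generalization of the Jespers-Olteanu-del R\'io-Van Gelder Theorem}

\begin{theorem}\label{main}
Let $G$ be a finite group, $H\le G$ and $\CC\subseteq H$, where one of the following holds:
\begin{itemize}
\item[(a)] $H\cong A_{10}$ and $\CC$ is its set of elements of order $5$;
\item[(b)] $H$ is a non-trivial quotient of $\SL_4(p)$, with $p\ge5$ prime, and $\CC$ consists of the images of the transvections;
\item[(c)] $H=\CC=\{1\}$.
\end{itemize}
Assume that $G$ is generated by the centralizers $C_G(c)$, with $c\in\CC$. Let $N$ be the normal closure of $H$ in $G$.
\begin{enumerate}
\item $B(G)$ contains a subgroup of finite index in the group of units of $\Z G$ that have reduced norm one and map to $1$ in $\Z(G/N)$.
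\item If $G/N$ satisfies {\rm(S)}, then $B(G)$ contains a subgroup of finite index in $\ZZ(\U(\Z G))$.
\item If $G/N$ is abelian, then $B(G)$ has finite index in $\U(\Z G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) There is nothing to prove in case (c). In the other cases, the ideal generated by $1-\wh H$ is $(1-\wh N)\Q G$. It is saturated by Propositions \ref{A10}, \ref{SL4} and \ref{propagate}, and (1) follows from Lemma \ref{basic}(3).

(2) Let $B_1$ be the group of elements of $B(G)$ whose image in $\Z(G/N)$ is central. We claim that for every Bass unit $u=u_{k,m}(g)$, some positive power of $\nr(u)$ lies in $\nr(B_1)$. If the order of $gN$ divides $4$ or $6$, then $\U(\Z\GEN{gN})$ is finite and a power of $u$ lies in $B_1$. Otherwise there is a series $\GEN{gN}=N_0\unlhd\dots\unlhd N_r=G/N$, and we use the construction of \cite{JPS,JORV}. The $N_i$-conjugates of a central element of $\Z N_{i-1}$ are central in $\Z N_{i-1}$, so their product over a transversal is central in $\Z N_i$. By induction, a non-empty product of conjugates of the image of $u$ is central in $\Z(G/N)$. Lifting the conjugating elements to $G$, we get an element of $B_1$ whose reduced norm is a positive power of $\nr(u)$. This proves the claim.

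By the claim and Theorem \ref{BM}(2), $\nr(B_1)$ has finite index in $\nr(\U(\Z G))$. So for $z\in\ZZ(\U(\Z G))$ we can write $z^n=bs$, with $n\ge1$, $b\in B_1$ and $\nr(s)=1$. The image of $s$ in $\Z(G/N)$ is central and of reduced norm one, hence torsion. By (1), $s^l\in B(G)$ for some $l\ge1$. Since $z$ is central, $b$ and $s$ commute, and $z^{nl}=b^ls^l\in B(G)$. As $\ZZ(\U(\Z G))$ is finitely generated, (2) follows.

(3) Here every unit of reduced norm one maps to $1$ in $\Z(G/N)$. By (1), $B(G)$ meets the kernel of $\nr$ in a subgroup of finite index. Now use Theorem \ref{BM}(2).
\end{proof}

\begin{remark}
Case (c) is a short consequence of Bass' theorem on $K_1(\Z G)$, and is included to make the comparison with \cite{JORV,BK22} direct. The new content lies in (a) and (b). The theorem does not characterize the groups for which $B(G)$ contains a subgroup of finite index in the central units. In particular, we do not decide this for $A_5$, $A_6$ or $\PSL_2(q)$ in general, nor for arbitrary metacyclic groups.
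\end{remark}

\begin{corollary}\label{wreath}
Let $K$ be a finite group, possibly trivial, and let $n\ge10$. If $G=K\wr A_n$ or $G=K\wr S_n$, then the Bass units generate a subgroup of finite index in $\U(\Z G)$.
\end{corollary}

\begin{proof}
Let $H=A_{10}$ act on the first ten points. Every transposition, every $3$-cycle and every coordinate copy of $K$ commutes with a $5$-cycle of $H$. So the centralizers generate $G$. The normal closure $N$ contains $A_n$. Modulo $N$, the mutually commuting copies of $K$ are identified with each other, and a transposition centralizes one of them. Hence $G/N$ is abelian.
\end{proof}

The central units of $\Z A_n$ are trivial for $n\le4$ and for $n=7,8,9$ \cite{Fer}. This gives the following.

\begin{corollary}
For every $n\ne5,6$, the group $B(A_n)$ contains a subgroup of finite index in $\ZZ(\U(\Z A_n))$.
\end{corollary}

By the rank of a group of Lie type we mean the rank of its $BN$-pair. We refer to \cite{Car} for the standard facts on root subgroups used below.

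\begin{corollary}
Let $G$ be a finite simple group of Lie type in characteristic $p$. Put $r=4$ if $p\ge5$, and $r=10$ if $p\le3$. If $G$ has rank at least $r$, or if $G=\PSL_r(q)$, then the Bass units generate a subgroup of finite index in $\U(\Z G)$.
\end{corollary}

\begin{proof}
The conclusion passes to quotients, since the image of $\U(\Z G)$ has finite index in the unit group of the integral group ring of any quotient of $G$. So in the classical case we may replace $G$ by the corresponding quasisimple matrix group. This is $\SL_n(q)$ with $n\ge r$, or a group $\mathrm{Sp}$, $\mathrm{SU}$ or $\Omega$ of Witt index $n\ge r$. Choose a basis $x_1,\dots,x_n$, respectively mutually orthogonal hyperbolic pairs $(x_1,y_1),\dots,(x_n,y_n)$. The perfect group $\SL_r(p)$ embeds in $G$, acting naturally on $x_1,\dots,x_r$ and dually on $y_1,\dots,y_r$. Let $H=\SL_4(p)$ if $r=4$, and let $H$ be the group of even permutation matrices if $r=10$. The group $G$ is generated by its root subgroups, and each of them involves at most two of the indices $1,\dots,n$. So each of them commutes with an element of $\CC$ supported on the other indices. As $N=G$, Theorem \ref{main}(3) applies.

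The remaining groups have type $F_4$, $E_6$, ${}^2E_6$, $E_7$ or $E_8$, with $p\ge5$. The long roots of the relative root system contain a subsystem of type $A_3$ through the highest root $\beta$. The corresponding root elements over $\F_p$ generate a non-trivial quotient $H$ of $\SL_4(p)$, and $x_{\pm\beta}(1)\in\CC$. These two elements centralize opposite maximal unipotent subgroups, which generate $G$. Again Theorem \ref{main}(3) applies.
\end{proof}

The next groups are metabelian. They fail (S) whenever $p\ne7$ and the action is non-trivial.

\begin{corollary}\label{frob}
Let $G=V\rtimes\GEN g$, where $|g|=7$ and $V$ is an elementary abelian $p$-group with $p\ge5$ and $p\not\equiv1\bmod7$. Then the Bass units generate a subgroup of finite index in $\U(\Z G)$.
\end{corollary}

\begin{proof}
If $g$ normalizes a hyperplane $U$ of $V$, then it acts trivially on $V/U$, so $G/U$ is abelian. Hence all non-commutative simple components of $\Q G$ are as in Proposition \ref{monomial}, and are saturated. Conclude as in Theorem \ref{main}(3).
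\end{proof}

\section{Products of conjugates of a single Bass unit}

Each basis element in \cite[Theorem 4.2]{JORV} is a product of conjugates of one Bass unit $u_{k,m}(g)$, and the conjugating elements do not depend on $m$. Since $u_{k,mj}(g)=u_{k,m}(g)^j$, such a product remains central when the Bass unit is replaced by its powers. We finish with an obstruction to formulas of this kind. Write $\rho_\chi$ for a representation affording the irreducible complex character $\chi$.

\begin{proposition}\label{blocks}
Let $u$ be a Bass unit based on $g\in G$. Suppose that $x_1,\dots,x_l\in G$, with $l\ge1$, are such that $y_j=\prod_{i=1}^l x_i^{-1}u^jx_i$ is central for all $j\ge1$. Then, for every prime $p$ not dividing $|g|$, the function $\chi\mapsto|\det\rho_\chi(u)|^{1/\chi(1)}$ is constant on each $p$-block of $G$.
\end{proposition}

\begin{proof}
Each eigenvalue of $u$ is a real number times a root of unity. Replacing $u$ by a power, we may assume that the eigenvalues are positive. Expand $u$ in the primitive idempotents of $\mathbb C\GEN g$. This gives $y_j=\sum_\mu\mu^jE_\mu$ for all $j\ge0$, where $\mu$ runs over a finite set of positive reals and the elements $E_\mu$ have coefficients in $\Z[\zeta_{|g|},1/|g|]$. By the Vandermonde determinant, each $E_\mu$ is central, so it acts in $\rho_\chi$ as a scalar $a_\mu$.

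Put $\mu_\chi=(\det\rho_\chi(u))^{l/\chi(1)}>0$. Taking determinants shows that $\sum_\mu a_\mu(\mu/\mu_\chi)^j$ is a $\chi(1)$-th root of unity for every $j$. As this sequence is bounded, $a_\mu=0$ for $\mu>\mu_\chi$. The sequence then converges, so it is eventually constant, and $a_\mu=0$ for $\mu<\mu_\chi$ as well. Since $\sum_\mu E_\mu=1$, it follows that $E_\mu$ is the sum of the primitive central idempotents of the characters with $\mu_\chi=\mu$. Its coefficients are $p$-integral, so it is a sum of $p$-block idempotents.
\end{proof}

Let $G$ be a non-abelian group as in Corollary \ref{frob}, with $p\ne7$. It has a single $p$-block, because $V$ is a self-centralizing normal $p$-subgroup. For $u=u_{2,3}(g)$, the function in Proposition \ref{blocks} takes the value $1$ at the trivial character and the value $|1+e^{2\pi i/7}|^3>1$ at another linear character. Thus the central units of $\Z G$ are products of Bass units up to finite index, but no fixed non-empty product of conjugates of $u_{2,3j}(g)$ is central for all $j$.

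\end{document}
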